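\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\def\a{\mathfrak{a}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\RHom{\operatorname{{\mathbf R}Hom}}
\def\Spec{\operatorname{Spec}}
\def\supp{\operatorname{supp}}
\def\cosupp{\operatorname{cosupp}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\coker{\operatorname{coker}}
\def\ann{\operatorname{ann}}
\def\H{\operatorname{H}}
\def\D{\operatorname{D}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmintro}{Theorem}

\title[Full cosupport via fraction fields]{An elementary proof of Thompson's theorem on rings with full cosupport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D07, 13D09, 13E05}
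\keywords{cosupport, fraction field, countable ring, Mayer--Vietoris sequence}

\begin{document}
\begin{abstract}
We give a short proof of Thompson's theorem that three classes of commutative noetherian rings have full cosupport: countable rings, finite algebras over a $1$-dimensional domain that is not complete local, and finite algebras over $k[x,y]_{(x,y)}$. The proof does not use cotorsion flat modules or pure-injective resolutions, and it replaces a nonvanishing theorem of Gruson by a Mayer--Vietoris sequence for two points of the plane. It also compares cosupport and support of complexes with degreewise finitely generated cohomology over every commutative noetherian ring.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
Benson, Iyengar, and Krause \cite{BIK12} introduced cosupport as a counterpart to Foxby's support \cite{Fox79}. The two already differ on a commutative noetherian ring $R$ itself: its support is always $\Spec R$, while its cosupport is a single point when $R$ is complete local. One says that $R$ has \emph{full cosupport} if $\cosupp_RR=\Spec R$. Extending computations in \cite{BIK12} and \cite{SWW17}, Thompson \cite[Theorem 1]{Tho18} proved the following result, of which we give a simpler proof.

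\begin{thmintro}[cf. Theorem \ref{main}]\label{intro_main}
Suppose that the commutative noetherian ring $R$ is
\begin{enumerate}
\item countable; or
\item a finite algebra over a $1$-dimensional noetherian domain that is not complete local; or
\item a finite algebra over $k[x,y]_{(x,y)}$, where $k$ is a field.
\end{enumerate}
Then $R$ has full cosupport, and $\cosupp_RM=\supp_RM$ for every $R$-complex $M$ with degreewise finitely generated cohomology.
\end{thmintro}

In \cite[Theorem 1]{Tho18} the last assertion is stated for rings of finite Krull dimension. The proof given there has three substantial ingredients. The first is a reduction to domains. It passes through Enochs' structure theory of cotorsion flat modules and minimal pure-injective resolutions, and through the detection of cosupport by minimal complexes \cite[Theorem 2.7]{Tho18}. (That detection result fails for unbounded complexes. Nakamura and Thompson \cite[Section 5]{NT20} corrected it, and the reduction remains valid.) The second is Gruson's theorem \cite[Proposition 3.2]{Gru73} that $\Ext^2_R(k(x,y),R)\neq0$ for $R=k[x,y]_{(x,y)}$ and $k$ uncountable. The third, used to pass from $R$ to $M$, is the theorem of Jensen and Raynaud--Gruson on the projective dimension of flat modules. We need none of the three.

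\begin{center}* \quad * \quad *\end{center}

For a domain $A$ with fraction field $Q$, set $\Phi^*(A)=\Ext_A^*(Q,A)$. The functor $\Ext_A^*(Q,-)$ vanishes on finitely generated torsion modules, so its value on a finitely generated module depends only on the rank. This remark takes the place of the first and third ingredients, because it leads directly to:

\begin{thmintro}[cf. Theorem \ref{criterion}]\label{intro_criterion}
Let $R$ be a commutative noetherian ring and $M$ an $R$-complex with degreewise finitely generated cohomology. Then
$$\cosupp_RM=\{\p\in\supp_RM\mid \Phi^*(R/\p)\neq0\}=\supp_RM\cap\cosupp_RR.$$
\end{thmintro}

Thompson obtains these equalities when $M$ is perfect or every $R_\p$ has finite projective dimension; see \cite[Corollary 4.4 and the proof of Proposition 4.12]{Tho18}. Theorem \ref{intro_criterion} shows that no such hypothesis is needed, which answers the part of \cite[Remark 4.5]{Tho18} concerning that corollary.

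It remains to see that $\Phi^*(A)\neq0$ for the domains that occur. For countable and $1$-dimensional domains we use the classical link between $\Phi^1(A)$ and completion, due to Matlis \cite{Mat64}. Thompson uses it in the countable case, following Thorup \cite{Thorup15}. For $A=k[x,y]_{(x,y)}$ we take the local rings $A_0,A_1\subseteq k(x,y)$ of two rational points of the plane and the exact sequence
$$0\to A_0\cap A_1\to A_0\oplus A_1\to A_0+A_1\to0.$$
The rings $A_0$ and $A_1$ are copies of $A$, their intersection is finite over a copy of $A$, and their sum is a $1$-dimensional domain that is not local. So the $2$-dimensional case follows from the $1$-dimensional one, whatever the cardinality of $k$.

The closest earlier argument is Nakamura's proof that polynomial rings over a field have full cosupport \cite[Theorem 1.1]{Nak19}. We owe to it the idea of using finite extensions to spread the vanishing of $\Phi^*$ over the terms of a \v{C}ech complex. Nakamura applies Noether normalization to rings $k[x_1,\dots,x_n][1/f]$ and reaches a contradiction from local cohomology. That argument is specific to affine rings, and general localizations are left as a question in \cite[Section 2]{Nak19}.

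\begin{center}* \quad * \quad *\end{center}

Section \ref{sec_prelim} fixes notation and lists the standard facts we use. Section \ref{sec_criterion} proves Theorem \ref{intro_criterion}, and Section \ref{sec_full} proves Theorem \ref{intro_main}. Section \ref{sec_pi}, which neither proof uses, recovers Thompson's description of $\cosupp_RR$ by pure-injective resolutions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Support and cosupport}\label{sec_prelim}
This section contains only definitions and known facts.

\subsection*{Setting and notation}
All rings are commutative and noetherian. An $S$-algebra is \emph{finite} if it is finitely generated as an $S$-module; its structure map need not be injective. Complexes are indexed cohomologically and may be unbounded. We write $\D(R)$ for the derived category of $R$, and put $\Ext_R^i(X,Y)=\Hom_{\D(R)}(X,Y[i])$ and $\Ext^*_R=\bigoplus_i\Ext^i_R$. The residue field of a prime $\p$ is denoted by $\kappa(\p)$.

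\subsection*{Cosupport}
For an $R$-complex $M$ one has
\begin{align*}
\supp_RM&=\{\p\in\Spec R\mid \kappa(\p)\otimes_R^{\mathbf L}M\not\simeq0\},\\
\cosupp_RM&=\{\p\in\Spec R\mid \Ext_R^*(\kappa(\p),M)\neq0\}.
\end{align*}
This is the definition of cosupport in \cite{Nak19,NT20}. It agrees with the one in \cite{BIK12,Tho18} by \cite[Proposition 4.4]{SWW17}. If $M$ has degreewise finitely generated cohomology, then
\begin{equation}\label{support}
\p\in\supp_RM\iff M_\p\not\simeq0\iff\Ext^*_{R_\p}(\kappa(\p),M_\p)\neq0.
\end{equation}
Indeed, let $K$ be the Koszul complex on a set of generators of $\p$. For any complex, each of the outer conditions is equivalent to $K\otimes_RM_\p\not\simeq0$; see \cite{FI03} or \cite[Fact 3.5 and Proposition 3.6]{SWW17}. For $M$ as above, this is equivalent to $M_\p\not\simeq0$ by Nakayama's lemma.

\subsection*{Truncations}
For an $R$-complex $M$ and $n\geq0$, let $M_n$ be the quotient complex
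$$0\to\coker(M^{-n-1}\to M^{-n})\to M^{-n+1}\to M^{-n+2}\to\cdots.$$
It has the cohomology of $M$ in degrees $\geq-n$ and is zero in lower degrees. Its formation commutes with localization. In each degree the tower $(M_n)$ is eventually constant, so there is an exact sequence of complexes $0\to M\to\prod_nM_n\to\prod_nM_n\to0$. For every $R$-complex $X$ this gives the Milnor exact sequence
\begin{equation}\label{milnor}
0\to{\varprojlim}^1\Ext_R^{i-1}(X,M_n)\to\Ext_R^i(X,M)\to\varprojlim\Ext_R^i(X,M_n)\to0.
\end{equation}

\subsection*{Fraction fields}
Let $A$ be a domain with fraction field $Q$. We set
$$\Phi^i(A)=\Ext_A^i(Q,A),$$
which is a $Q$-vector space through the first variable. Let $B\supseteq A$ be a domain that is either finite over $A$ or a localization of $A$. In both cases $B\otimes_AQ$ is the fraction field of $B$. As $Q$ is flat over $A$, extension of scalars gives
\begin{equation}\label{base_change}
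\Phi^*(B)\cong\Ext_A^*(Q,B).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cosupport via fraction fields}\label{sec_criterion}
We reduce the computation of cosupport to the spaces $\Phi^*(R/\p)$. The first step is a tensor evaluation isomorphism, proved by the usual way-out argument (cf. \cite[I.7]{Har66} and \cite[Lemma 4.1]{Tho18}). It needs no bound on projective dimension because $\Phi^*(A)$ is a vector space.

\begin{lem}\label{kunneth}
Let $A$ be a domain with fraction field $Q$. Let $Z$ be an $A$-complex with degreewise finitely generated cohomology and $\H^i(Z)=0$ for $i\ll0$. Composition in $\D(A)$ gives an isomorphism of graded $Q$-vector spaces, natural in $Z$:
$$\Phi^*(A)\otimes_A\H^*(Z)=\Ext^*_A(Q,A)\otimes_A\Ext_A^*(A,Z)\xrightarrow{\ \cong\ }\Ext_A^*(Q,Z).$$
\end{lem}
\begin{proof}
Since $\Phi^*(A)$ is flat over $A$, both sides are cohomological functors of $Z$. The complexes for which the map is bijective therefore form a triangulated subcategory of $\D(A)$. It contains $A$. It also contains every module killed by some $s\neq0$: then $s$ acts on either side both invertibly and as zero, so both sides vanish. A finitely generated module has a free submodule of finite rank whose quotient is killed by some $s\neq0$. Hence the subcategory contains all finitely generated modules, and so all complexes with finitely generated total cohomology. This suffices, because in degree $d$ neither side changes when $Z$ is replaced by its soft truncation $\tau_{\leq d}Z$.
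\end{proof}

In particular, if $A\subseteq B$ is a finite extension of domains, then (\ref{base_change}) and the lemma give
\begin{equation}\label{finite}
\Phi^*(B)\cong\Phi^*(A)\otimes_AB\cong\Phi^*(A)^{\oplus r},\qquad\text{where }r=\dim_Q(Q\otimes_AB)\geq1.
\end{equation}

\begin{thm}\label{criterion}
Let $R$ be a ring and $M$ an $R$-complex with degreewise finitely generated cohomology. For every $\p\in\Spec R$,
$$\p\in\cosupp_RM\iff\p\in\supp_RM\ \text{ and }\ \Phi^*(R/\p)\neq0.$$
Consequently, $\cosupp_RM=\supp_RM\cap\cosupp_RR$.
\end{thm}
\begin{proof}
Set $A=R/\p$, $\kappa=\kappa(\p)$, and $W_n^*=\Ext^*_{R_\p}(\kappa,(M_n)_\p)$. The $A$-complex $Z_n=\RHom_R(A,M_n)$ has cohomology $\Ext_R^*(A,M_n)$. Since $M_n$ is bounded on the left, this cohomology is degreewise finitely generated, vanishes in low degrees, and localizes at $\p$ to $W_n^*$. Adjunction and Lemma \ref{kunneth} yield isomorphisms
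\begin{equation}\label{product}
\Ext_R^*(\kappa,M_n)\cong\Ext_A^*(\kappa,Z_n)\cong\Phi^*(A)\otimes_\kappa W_n^*,
\end{equation}
compatible with the maps $M_{n+1}\to M_n$.

If $\p\notin\supp_RM$, then every $(M_n)_\p$ is acyclic by (\ref{support}), so every $W_n^*$ is zero. In this case, and also when $\Phi^*(A)=0$, the spaces (\ref{product}) vanish for all $n$. Then $\Ext_R^*(\kappa,M)=0$ by (\ref{milnor}).

Conversely, suppose that $\p\in\supp_RM$ and that $0\neq v\in\Phi^i(A)$. By (\ref{support}) there is a nonzero $w\in\Ext^j_{R_\p}(\kappa,M_\p)$ for some $j$. Let $w_n$ be its image in $W_n^j$. The $\kappa$-vector spaces $W_n^{j-1}$ are finite dimensional, so their tower is Mittag-Leffler and its ${\varprojlim}^1$ is zero. By (\ref{milnor}) over $R_\p$, some $w_n$ is nonzero. Under (\ref{product}), the family $(v\otimes w_n)_n$ is thus a nonzero element of $\varprojlim\Ext_R^{i+j}(\kappa,M_n)$. By (\ref{milnor}) over $R$, we get $\Ext_R^{i+j}(\kappa,M)\neq0$.

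The last assertion follows by comparing the result for $M$ with the result for $R$.
\end{proof}

The change of rings formula of \cite[Theorem 4.6]{Tho18} follows at once.

\begin{cor}\label{finite_maps}
Let $R$ be a finite $S$-algebra, let $\p\in\Spec R$, and let $\q$ be its contraction to $S$. Then $\p\in\cosupp_RR$ if and only if $\q\in\cosupp_SS$.
\end{cor}
\begin{proof}
Apply (\ref{finite}) to $S/\q\subseteq R/\p$ and use Theorem \ref{criterion}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rings with full cosupport}\label{sec_full}
We now show that $\Phi^*(A)\neq0$ for the domains relevant to Theorem \ref{intro_main}. The first result is classical (cf. \cite{Mat64,Thorup15}), and we include its proof.

\begin{prop}\label{ext_one}
Let $A$ be a domain that is not a field. Then $\Phi^1(A)\neq0$ in each of the following cases:
\begin{enumerate}
\item $A$ is countable;
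\item $A$ is $1$-dimensional and not complete local.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Q$ be the fraction field and suppose that $\Ext_A^1(Q,A)=0$. For any endomorphism $\sigma$ of $Q/A$, the composite $Q\to Q/A\xrightarrow{\sigma}Q/A$ lifts to an $A$-linear map $Q\to Q$. This lift is multiplication by some $a\in Q$, and evaluating at $1$ shows that $a\in A$. Thus
\begin{equation}\label{homothety}
\text{every endomorphism of $Q/A$ is multiplication by an element of $A$.}
\end{equation}

(1) List the nonzero nonunits of $A$ as $s_1,s_2,\dots$ and put $t_n=s_1\cdots s_n$. Each element of $Q/A$ is killed by $t_n$ for all large $n$. So every set $I$ of positive integers defines an endomorphism $\sigma_I=\sum_{n\in I}t_n$ of $Q/A$. If $I\neq J$ and $n$ is the least integer lying in exactly one of them, then $\sigma_I-\sigma_J$ sends the class of $1/t_{n+1}$ to the class of $\pm1/s_{n+1}$, which is nonzero. Hence $Q/A$ has uncountably many endomorphisms, contrary to (\ref{homothety}).

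(2) Let $C=\varprojlim A/\a$, where $\a$ ranges over the nonzero ideals. An element of $C$ acts on $z\in Q/A$ through its image in $A/\ann(z)$. This action is faithful, since the class of $1/s$ has annihilator $sA$ and every $\a$ contains a nonzero principal ideal. By (\ref{homothety}), the map $A\to C$ is surjective. As $\dim A=1$, every $\a$ contains a product of maximal ideals, and such products are nonzero. The Chinese remainder theorem therefore gives $C\cong\prod_{\m}\widehat{A_\m}$, where $\m$ ranges over the maximal ideals. By Krull's intersection theorem, $A\to C$ is also injective. Since $A$ is a domain, the product has just one factor. So $A$ is complete local, a contradiction.
\end{proof}

The next result takes the place of Gruson's theorem.

\begin{prop}\label{plane}
Let $k$ be any field and $A=k[x,y]_{(x,y)}$. Then $\Phi^1(A)\neq0$ or $\Phi^2(A)\neq0$.
\end{prop}
\begin{proof}
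Set $P=k[x,y]$, $Q=k(x,y)$, and $u=x^2-x$. The primes of $P$ containing $u$ and $y$ are $\m_0=(x,y)$ and $\m_1=(x-1,y)$. The subrings $A_0=P_{\m_0}$ and $A_1=P_{\m_1}$ of $Q$ are both isomorphic to $A$. We identify the outer terms of the exact sequence of $P$-modules
\begin{equation}\label{mv}
0\to A_0\cap A_1\to A_0\oplus A_1\to A_0+A_1\to0.
\end{equation}

\medskip\noindent
\emph{Claim 1:} $A_0\cap A_1$ is a localization of $P$, and it is finite over a subring isomorphic to $A$.

\smallskip\noindent
\emph{Proof of Claim 1:}
Let $B$ be the localization of $P$ at $k[u,y]\setminus(u,y)$. It is generated by $1$ and $x$ as a module over $k[u,y]_{(u,y)}\cong A$. Its maximal ideals are therefore the primes lying over $(u,y)$, namely $\m_0B$ and $\m_1B$. A domain is the intersection of its localizations at maximal ideals, so $B=A_0\cap A_1$.

\medskip\noindent
\emph{Claim 2:} $A_0+A_1$ is a localization of $P$, and it is $1$-dimensional and not local.

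\smallskip\noindent
\emph{Proof of Claim 2:}
Let $D$ be the localization of $P$ at the set of products $s_0s_1$ with $s_i\in P\setminus\m_i$. It contains the $P$-module $A_0+A_1$, so equality holds once $1/(s_0s_1)\in A_0+A_1$ for all such $s_0,s_1$. This is clear if $s_0\notin\m_1$ or $s_1\notin\m_0$. Otherwise $s_0+s_1$ lies in neither $\m_0$ nor $\m_1$, and
$$\frac1{s_0s_1}=\frac1{s_0(s_0+s_1)}+\frac1{s_1(s_0+s_1)}\in A_0+A_1.$$
The primes of $D$ correspond to the primes of $P$ contained in $\m_0\cap\m_1$. None of these is maximal in $P$, so $\dim D\leq1$. Among them are $(y)$ and $(y-u)$, which give two distinct maximal ideals of $D$ of height $1$.

\medskip
Now apply $\Ext_P^*(Q,-)$ to (\ref{mv}). All four rings are localizations of $P$, so by (\ref{base_change}) we obtain an exact sequence
$$\Phi^1(A_0)\oplus\Phi^1(A_1)\to\Phi^1(D)\to\Phi^2(B).$$
The middle term is nonzero by Claim 2 and Proposition \ref{ext_one}(2). Hence $\Phi^1(A)\neq0$ or $\Phi^2(B)\neq0$. In the second case $\Phi^2(A)\neq0$, by Claim 1 and (\ref{finite}).
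\end{proof}

\begin{thm}\label{main}
Let $R$ be a finite algebra over a ring $S$, where $S$ is
\begin{enumerate}
\item countable; or
\item a $1$-dimensional domain that is not complete local; or
\item $k[x,y]_{(x,y)}$ for a field $k$.
\end{enumerate}
Then $\cosupp_RR=\Spec R$, and $\cosupp_RM=\supp_RM$ for every $R$-complex $M$ with degreewise finitely generated cohomology.
\end{thm}
\begin{proof}
By Theorem \ref{criterion} and Corollary \ref{finite_maps}, both assertions follow if $\Phi^*(A)\neq0$ whenever $A=S/\q$ with $\q\in\Spec S$. If $A$ is a field, then $\Phi^0(A)=A\neq0$. Proposition \ref{ext_one} covers all other primes in cases (1) and (2), and Proposition \ref{plane} covers $\q=0$ in case (3).

There remain the primes $\q$ of height $1$ in case (3). Here $A$ is a $1$-dimensional local domain, so by Proposition \ref{ext_one}(2) it is enough to check that $A$ is not complete. Its fraction field $L$ is finitely generated of transcendence degree $1$ over $k$. A nonzero nonunit $t\in A$ is transcendental over $k$, so $[L:k(t)]$ is finite. Choose an integer $n>[L:k(t)]$ that is invertible in $k$. The polynomial $X^n-(1+t)$ is irreducible over $k(t)$ by Eisenstein's criterion, so it has no root in $L$. Modulo the maximal ideal of $A$ it has the simple root $1$. By Hensel's lemma, $A$ is not complete.
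\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cosupport and pure-injective resolutions}\label{sec_pi}
The description of $\cosupp_RR$ from which \cite{Tho18} starts can in turn be read off from Theorem \ref{criterion}. The computation below is the one made for affine rings in \cite[Section 4]{Nak19}.

Let $R\to B$ be the minimal pure-injective resolution of a ring $R$. We recall three results of Enochs from \cite[Section 8.5]{EJ00}. First, $B^i\cong\prod_{\q\in\Spec R}T_\q^i$, where $T_\q^i$ is the $\q$-adic completion of a free $R_\q$-module. Second, $B/\p B$ is the minimal pure-injective resolution of the ring $R/\p$ \cite[Theorem 8.5.1]{EJ00}. Third, its subcomplex $R/\p\otimes_R\Hom_R(R_\p,B)$, whose terms are $T_\p^i/\p T_\p^i$, has zero differential \cite[Proposition 8.5.26]{EJ00}.

\begin{cor}
For every $\p\in\Spec R$ and every $i$, there is an isomorphism $T_\p^i/\p T_\p^i\cong\Phi^i(R/\p)$. Hence $\p\in\cosupp_RR$ if and only if $T_\p^i\neq0$ for some $i$.
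\end{cor}
\begin{proof}
Set $A=R/\p$ and $\kappa=\kappa(\p)$. As $\kappa$ is flat over $A$, the complex $\Hom_A(\kappa,B/\p B)$ computes $\Phi^*(A)$. Consider the factors of $B^i/\p B^i\cong\prod_\q T_\q^i/\p T_\q^i$. The factor at $\q$ is zero if $\q\not\supseteq\p$, and it is a $\kappa$-vector space if $\q=\p$. If $\q\supsetneq\p$, it is the $\q$-adic completion of a free $A_\q$-module, so it receives no nonzero map from $\kappa=\q\kappa$. Thus $\Hom_A(\kappa,B/\p B)$ is the subcomplex with terms $T_\p^i/\p T_\p^i$, and its differential is zero. Finally, $T_\p^i/\p T_\p^i=0$ only if $T_\p^i=0$, so the last assertion follows from Theorem \ref{criterion}.
\end{proof}

\end{document}
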